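\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Entanglement branching with a dimension-independent error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entanglement branching operator splits a link of a tensor network so
that short-range loop entanglement can be removed. It is usually found by
a nonconvex optimization with no guarantee. We give a randomized
polynomial-time construction with a global error bound. If a normalized
tensor is within distance $\eps$ of a corner double-line tensor in unknown
local bases, we find a branching with the same bond dimension and error at
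most $C\eps$. The constant $C$ is universal. It depends neither on the bond
dimension $D$ nor on the entanglement spectra, and the perturbation is
arbitrary. For a square-lattice tensor the cost is $O(D^{6.1})$, up to
logarithms of the accuracy. As applications, we obtain a many-body
decomposition without redundant loops on any graph of bounded degree, the
separation of plaquette loops in any spatial dimension, and a branching for
the direct sums which appear in ordered phases.
\end{abstract}
\maketitle

\section{Introduction}

Tensor networks give compact descriptions of quantum states and partition
functions. Their algorithms are best understood on networks without loops.
There, successive singular value decompositions (SVDs) approximate a tensor
with an error which exceeds the optimum by a factor independent of the bond
dimension~\cite{Oseledets}. Loops are harder, because entanglement can
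circulate in them without carrying long-range information. The standard
example is the corner double-line (CDL) tensor. It survives the tensor
renormalization group~\cite{LevinNave} and its higher-order version
(HOTRG)~\cite{Xie}, and several filters have been designed to remove
it~\cite{GuWen,TNR,LoopTNR,Gilt}.

Harada~\cite{Harada} isolated the basic operation behind this removal. An
entanglement branching (EB) operator is an isometry which divides one link
into two links that carry different entanglement flows. He used it to
improve HOTRG and to decompose a tensor into a ring. The same splitting
problem occurs for isometric tensor network states~\cite{Zaletel}. In
Ref.~\cite{Harada} the operator comes from an alternating optimization,
which can have local solutions and which needed over a thousand iterations
for the Ising model. A better solver and an extension to three dimensions
were left open.

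Later work gave direct methods for exact CDL tensors. Lee and
Kawashima~\cite{LeeKawashima} read the splitting from a higher-order SVD
with nondegenerate weights, and tested weak noise numerically.
Slagle~\cite{Slagle} used the dominant singular vectors of a random slice.
For flat spectra, a perturbation of relative size of order $D^{-1/2}$ can
replace these vectors. Riemannian and alternating
methods~\cite{Wei,Jamadagni} accept any tensor but search for local optima.
Provable algorithms for tensor rings~\cite{CLLZ,CCZ} cover more general
cores, under nondegeneracy conditions on which their noise tolerance
depends. To our knowledge, no efficient method has been shown to find a CDL
structure under an arbitrary perturbation whose size is independent of $D$.

In this paper, we give such a method. Its error is within a universal
factor of the distance to the nearest CDL tensor of the prescribed bond
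dimension. All results are analytic.

Section~\ref{sec:setting} states the problem. Section~\ref{sec:EB} gives
the algorithm and the main theorem. Section~\ref{sec:app} contains three
applications, and Sec.~\ref{sec:end} discusses the limitations. The
appendixes contain the main proof, the operation count, and the treatment
of direct sums.

\section{Corner double-line tensors and the branching problem}
\label{sec:setting}

We regard a tensor as a vector in the product of the spaces of its legs.
All spaces are complex and finite dimensional. The symbol $\|\cdot\|$ is
the Frobenius norm, and $\|T\|=1$.

Take a simple graph whose vertices are the legs of $T$. A CDL tensor on
this graph is a product $\phi=\bigotimes_e\alpha_e$ of unit vectors
$\alpha_e\in H_{e,u}\otimes H_{e,v}$, one for each edge $e=uv$. The Schmidt
rank of $\alpha_e$ is its bond dimension. We call $T$ \emph{$\eps$-CDL} if
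there are isometries $V_v:H_v\to\bigotimes_{e\ni v}H_{e,v}$ and a CDL
tensor $\phi$ such that
\begin{equation}
 \Big\|\Big(\bigotimes_v V_v\Big)T-\phi\Big\|\le\eps .
 \label{eq:cdl}
\end{equation}
The isometries, the spaces $H_{e,v}$ and the states $\alpha_e$ are unknown.
Nothing is assumed about their spectra or about the perturbation. For three
legs, CDL tensors are the triangle states of Ref.~\cite{Zou}.

To split a leg $m$, we choose a neighbor $j$ and combine all other legs
into one leg $k$. Then
\begin{equation}
 V\equiv V_m:H\to L\otimes R,\qquad \phi=\alpha\otimes\beta\otimes\gamma ,
\end{equation}
where $H=H_m$. The state $\alpha$ joins $j$ to $L$, $\beta$ joins $k$ to
$R$, and $\gamma$ joins $j$ to $k$. The legs $j$ and $m$ have dimensions at
most $D$, and $k$ has any dimension $D_k$.

An EB operator is an isometry $B$ from $H$ to a product of two branches.
Write $BT$ as a matrix whose rows are $j$ and the first branch, and whose
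columns are $k$ and the second branch. Let $\delta_\chi(B)$ be its distance
from the matrices of rank at most $\chi$. This is the cost function of
Ref.~\cite{Harada} after the two squeezing operators of dimension $\chi$
have been optimized. If $\gamma$ has rank at most $\chi$, then
$\delta_\chi(V)\le\eps$. The task is to do nearly as well from $T$ alone.

\section{Entanglement branching}
\label{sec:EB}

The construction has two parts. We first extract from $T$ a unitary $U$ on
two copies of $H$, which approximately exchanges their $L$ factors. We then
use $U$ to find a vector $y$ which is nearly a product in the hidden
factorization $L\otimes R$. Exchanging the $L$ factor of the leg with that
of $y$ puts $L$ and $R$ on separate links.

Let $\rho_{jm}$ and $\rho$ be the reduced density matrices of $T$ on
$(j,m)$ and on $m$. We take the canonical purification~\cite{Dutta} twice.
Define $P=\sqrt{\rho_{jm}}$, a positive semidefinite matrix $M$, and its
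reshaping $K$ by
\begin{equation}
 (M^2)_{ab,cd}=\sum_{j,j'}P_{ja,j'b}\,\overline{P_{jc,j'd}},\qquad
 K_{ad,bc}=M_{ab,cd}.
 \label{eq:K}
\end{equation}
Let $U$ be a unitary on $H\otimes H$ with $K=U|K|$, where
$|K|=(K^\dagger K)^{1/2}$. For two density matrices put
\begin{equation}
 \Gamma(\omega,\omega')=\Tr_2\big[U(\omega\otimes\omega')U^\dagger\big].
\end{equation}
A unit vector $x$ in an argument of $\Gamma$ stands for $xx^\dagger$.

To \emph{draw $x$ from $\omega$} means to sample the Scrooge ensemble of
$\omega$~\cite{Scrooge}. It is the law of a unit vector defined by
\begin{equation}
 \E f(x)=\E\big[\|X\|^2f(X/\|X\|)\big],\qquad X=\sqrt\omega\,z,
 \label{eq:scrooge}
\end{equation}
where $z$ is a standard complex Gaussian vector. One run of the algorithm,
with a parameter $0<\eps<1$, is as follows.
\begin{enumerate}
\item Draw $y$ from $\rho$.
\item Repeat the following round $t_*=\lceil50\ln(D/\eps^2)\rceil$ times.
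 \begin{enumerate}
 \item Draw $x_1$ from $\Gamma(y,y)$.
 \item Draw $x_2$ from $\Gamma(\rho,x_1)$, and $x_3$ from
  $\Gamma(x_2,\rho)$.
 \item Compute $\Sigma=\Gamma(\Gamma(\rho,\Gamma(y,y)),\rho)$ and
  $F=\rho^{1/2}\Sigma^{-1/2}$, with the inverse taken on the support.
 \item If $\|Fx_3\|<1/2$, stop the rounds. Otherwise replace $y$ by
  $Fx_3/\|Fx_3\|$.
 \end{enumerate}
\item Return the isometry $B:H\to H\otimes H$ given by $Bx=U(y\otimes x)$.
\end{enumerate}

Step (a) lowers the effective Schmidt rank of $y$. Step (b) chooses new
random Schmidt directions without raising that rank on average. Step (c)
uses the normalization of the square-root measurement~\cite{PGM} to bound
the covariance of $Fx_3$ by $\rho$. The next round therefore sees only the
average size of the perturbation, and errors do not accumulate. Spectral
bounds on a distribution play a related role in robust orthogonal tensor
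decomposition~\cite{MSS,SS}. Dimension-independent recovery of an algebra
from errors in operator norm was studied by Kitaev~\cite{Kitaev}. Our
assumption (\ref{eq:cdl}) gives no such uniform control, since $U$ can be
completely wrong on particular vectors.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $T$ be
$\eps$-CDL. With probability at least $D^{-1/10}/15$, one run returns an
operator $B$ for which there are unit vectors $y_L\in L$ and $y_R\in R$
with
\begin{equation}
 \big\|[(V\otimes V)B-JV]\,T\big\|\le C\eps,\qquad
 J(l\otimes r)=(l\otimes y_R)\otimes(y_L\otimes r).
 \label{eq:main}
\end{equation}
\end{theorem}

Thus $B$ acts on $T$ like the unknown ideal operator $V$, up to isometries
on the branches and constant vectors. The proof is in
Appendix~\ref{ap:proof}. We can select a good run without knowing $V$ or
$\eps$.

\begin{corollary}\label{cor:opt}
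For any $T$, let $\eps_\chi$ be the infimum of the $\eps$ for which
Eq.~(\ref{eq:cdl}) holds with $\operatorname{rank}\gamma\le\chi$. For
$0<\eta\le1/2$, we can find with probability at least $0.99$ an EB operator
with
\begin{equation}
 \delta_\chi(B)\le2(C+1)(\eps_\chi+\eta),
\end{equation}
using $O(D^4D_k+D^{6.1}\log^2(1/\eta))$ operations.
\end{corollary}

\begin{proof}
For each $\eps=2^{-i}$ with $1\le i\le\lceil\log_2(1/\eta)\rceil$, make
$\lceil70D^{1/10}\rceil$ runs. Keep the output with the smallest
$\delta_\chi$. The bound is trivial if $\eps_\chi\ge1/2$. Otherwise one of
the values satisfies $\eps_\chi<\eps\le2(\eps_\chi+\eta)$, and one of its
runs obeys Eq.~(\ref{eq:main}) with probability at least $0.99$. Across the
cut, $J\phi$ has the rank of $\gamma$. Hence that run has
$\delta_\chi(B)\le(C+1)\eps$. The cost is counted in
Appendix~\ref{ap:cost}.
\end{proof}

The branches can also be given their natural sizes. Let $\chi_L,\chi_R$
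bound the ranks of $\alpha,\beta$. Project the two branches onto the
leading $\chi_L$ and $\chi_R$ eigenvectors of their density matrices, and
call the resulting contraction $B'$. Equation (\ref{eq:main}) and the
Eckart--Young theorem give $\|(B-B')T\|\le2(C+1)\eps$. If
$\chi_L\chi_R\ge\dim H$, write $B'=B''|B'|$ with $B''$ an isometry into the
projected branches. Since $(1-s)^2\le1-s^2$ on $[0,1]$, we have
$\|(B''-B')T\|\le\|(B-B')T\|$. So $B''$ also has error $O(\eps)$. When
$\chi_L\chi_R=\dim H$ it is a unitary, as required in
Refs.~\cite{Slagle,Wei}.

\section{Applications of entanglement branching}
\label{sec:app}

\subsection{Many-body decomposition}

Reference~\cite{Harada} proposed to turn a tensor into a ring by branching,
so that no redundant loop is left. We obtain an error bound for this
decomposition on a general graph.

\begin{theorem}\label{thm:graph}
Let $T$ have $n$ legs of dimension at most $D$, where $D\ge2$. Suppose it
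is $\eps$-CDL with bond dimensions at most $\chi_e$ on a graph with degrees
between $1$ and $\Delta$. Given the graph, $\chi_e$ and $\eps$, we can find
with probability at least $0.99$ isometries $B_v$ and unit edge states
$\hat\alpha_e$ of rank at most $\chi_e$ such that
\begin{equation}
 \Big\|\Big(\bigotimes_vB_v\Big)T-\bigotimes_e\hat\alpha_e\Big\|
 \le nC_1^\Delta\eps .
 \label{eq:graph}
\end{equation}
Here $C_1$ is universal. For fixed $\Delta$, the cost is polynomial in
$D^n$ and $\log(1/\eps)$.
\end{theorem}

In particular, $(\bigotimes_vB_v^\dagger)\bigotimes_e\hat\alpha_e$ is a
tensor network on the given graph which approximates $T$ with the same
error. Its bond dimensions do not exceed $\chi_e$, so it needs no extra
room for a loop. The four-body decomposition of Ref.~\cite{Harada} is the
case $n=4$, $\Delta=2$.

\begin{proof}
We treat each leg $v$ separately, starting from $T$. Split off the branch
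toward one neighbor by Theorem~\ref{thm:main}. By Eq.~(\ref{eq:main}), the
new tensor is $(C+1)\eps$-CDL on the graph with $v$ divided in two. Here
the constant vectors $y_L,y_R$ are absorbed into edge states, which does
not change any Schmidt coefficient. Split the remaining branch toward the
next neighbor with parameter $(C+1)\eps$, and continue. If a parameter
reaches $1$, the claim is trivial for large enough $C_1$.

Suppose all splits succeed. Their product $B_v$ then acts on $T$, up to
isometries on individual branches, like $V_v$ followed by the insertion of
constant vectors. The error is at most $\zeta=(C+1)^\Delta\eps$. Isometries
on different legs commute, so these errors add. Thus $(\bigotimes_vB_v)T$
is, up to the branch isometries, within $\eps+n\zeta$ of a product
$\bigotimes_e\alpha'_e$ with $\operatorname{rank}\alpha'_e\le\chi_e$.

The density matrix $\tau_e$ of the two branches of an edge depends on only
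two of the $B_v$. Hence
$\langle\alpha'_e|\tau_e|\alpha'_e\rangle\ge1-(3\zeta)^2$, and the second
eigenvalue of $\tau_e$ is at most $(3\zeta)^2$. Its leading eigenvector
therefore has squared overlap at least $1-2(3\zeta)^2$ with $\alpha'_e$.
Truncate this vector to rank $\chi_e$ and normalize it. The result
$\hat\alpha_e$ is within $O(\zeta)$ of $\alpha'_e$ up to a phase. Summing
over at most $n\Delta/2$ edges, and choosing the best overall phase, gives
Eq.~(\ref{eq:graph}).

All splits succeed with probability at least $(15D^{1/10})^{-n\Delta}$,
which is inverse polynomial in $D^n$. The left side of
Eq.~(\ref{eq:graph}) involves at most $D^{n\Delta}$ entries. We repeat the
construction, evaluate this error, and keep the best result.
\end{proof}

\subsection{Plaquette loops in HOTRG in any dimension}

Consider a uniform network on the $d$-dimensional hypercubic lattice, with
$d\ge2$. Its tensor has legs $\pm1,\dots,\pm d$. The CDL graph joins every
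two legs which are not opposite. We assume that the hidden bases agree at
the two ends of a link, so that $V_{-a}=\overline{V_{+a}}$ branch by
branch. We also assume $\rho_{-a}=\overline{\rho_{+a}}$ for the one-leg
density matrices. This holds for a real tensor with reflection symmetry.

\begin{corollary}
If such a tensor is $\eps$-CDL, we can find with probability at least
$0.99$ a tensor $T'$ which generates exactly the same partition function
and is within $C_d\,\eps$ of an explicit CDL tensor. The network of that
CDL tensor is a product of independent plaquette loops. For fixed $d$, the
cost is polynomial in $D$ and $\log(1/\eps)$, and $C_d$ depends only on
$d$.
\end{corollary}

\begin{proof}
Construct $B_{+a}$ as in Theorem~\ref{thm:graph}, and put
$B_{-a}=\overline{B_{+a}}$. For an operator $A$ on one leg,
$\|AT\|=\|A\sqrt{\rho_v}\|$. The error on leg $-a$ thus equals that on leg
$+a$, and the proof of Theorem~\ref{thm:graph} applies to
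$T'=(\bigotimes_vB_v)T$. Each link receives the factor
$B_{+a}^{\mathsf T}\overline{B_{+a}}=1$, so the network is unchanged. In
the network of $\bigotimes_e\hat\alpha_e$, the four corner states around a
plaquette are contracted only with each other.
\end{proof}

Each loop is a number. After $T'$ is replaced by this CDL tensor, a
coarse-graining step therefore needs only bond dimension one. This includes
$d=3$.

\subsection{Direct sums in ordered phases}

With a broken symmetry, one meets direct sums
\begin{equation}
 \phi=\sum_{q=1}^Q\sqrt{p_q}\,\phi_q ,
 \label{eq:sum}
\end{equation}
where the three-leg CDL tensors $\phi_q$ occupy mutually orthogonal
subspaces on every leg. These are exactly the pure states for which the
reflected entropy equals the mutual information~\cite{Zou}. They include
the product of a CDL tensor and a GHZ state. Slagle reported poor
performance of his algorithm on that case and proposed it for future
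work~\cite{Slagle}.

\begin{theorem}\label{thm:sum}
Let $T$ be within $\eps$ of a tensor (\ref{eq:sum}) after local isometries,
and let $\chi=\sum_q\operatorname{rank}\gamma_q$. Given $Q$, $\chi$ and
$0<\eta\le1/2$, we can find with probability at least $0.99$ an EB operator
with
\begin{equation}
 \delta_\chi(B)\le C_2\big[Q\ln^2(2Q)\,\eps+\eta\big].
\end{equation}
The constant $C_2$ is universal, and the cost is polynomial in $D$, $D_k$,
$Q$ and $\log(1/\eta)$.
\end{theorem}

No lower bound on the weights $p_q$ is needed. The proof is in
Appendix~\ref{ap:sum}.

\section{Conclusion and discussion}
\label{sec:end}

We have constructed an EB operator with a global error bound. The error is
proportional to the distance from a CDL tensor, with a constant independent
of all dimensions and spectra. For a square-lattice tensor, $D_k=D^2$, and
the cost of one branching has a lower order than the $O(D^7)$ of an HOTRG
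step.

The constants of the proof are large. It gives $C=4\times10^8$, and
$C=4\times10^5$ for $\eps\le5\times10^{-9}$. The result therefore settles
how the error scales with $D$ and $\eps$, but does not predict the
performance at small $D$. We have not tested the algorithm numerically.
Also, all bounds concern the norm of one tensor. They do not by themselves
bound the error of a free energy.

The comparison is with CDL tensors and their direct sums, so the bound is
not informative for a critical tensor far from these classes. Some
restriction of this kind is to be expected. If $\rho_{jk}$ is diagonal, the
least $\chi$ for which some $B$ has $\delta_\chi(B)=0$ is the complex
positive semidefinite rank of the matrix of its diagonal
entries~\cite{Jain}. The real version of this rank is NP-hard to
compute~\cite{Shitov}. It remains open to remove the dependence on $Q$ in
Theorem~\ref{thm:sum}, and to separate a CDL factor from a strongly
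correlated remainder with a similar bound.

\appendix
\section{Proof of the error bound}
\label{ap:proof}

The left side of Eq.~(\ref{eq:main}) is at most $2$. By taking
$C=4\times10^8$, we may therefore assume $\eps\le5\times10^{-9}$.

We use the isometries in Eq.~(\ref{eq:cdl}) to regard each leg as a
subspace. Thus $H\subset L\otimes R$ and $\|T-\phi\|\le\eps$. Equation
(\ref{eq:K}) is covariant under these embeddings, with
$K\mapsto(V\otimes V)K(V\otimes V)^\dagger$. We extend $U$ by the identity
outside $H\otimes H$, which does not affect the algorithm. A label $0$
marks an ideal quantity. In particular $\rho_0=\mu\otimes\nu$, where $\mu$
and $\nu$ are the density matrices of $\alpha$ on $L$ and of $\beta$ on
$R$.

The Araki--Yamagami inequality~\cite{AY} states that
\begin{equation}
 \big\|\,|A|-|A'|\,\big\|\le\sqrt2\,\|A-A'\|
 \label{eq:AY}
\end{equation}
for any two matrices of the same shape. Hence vectors $\psi,\psi'$ with
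reduced matrices $\omega,\omega'$ on a subsystem satisfy
$\|\sqrt\omega-\sqrt{\omega'}\|\le\sqrt2\|\psi-\psi'\|$.

\subsection{The partial swap}

Let $S$ exchange the $L$ factors of two copies of $L\otimes R$. For $\phi$
we have
$P_0=\sqrt{\gamma_j}\otimes\alpha\alpha^\dagger\otimes\sqrt\nu$, where
$\gamma_j$ is the density matrix of $\gamma$ on its $j$ side. Write
$a=(a_L,a_R)$, and so on. In the Schmidt bases,
\[
 (M_0)_{ab,cd}=\sqrt{\mu_{a_L}\mu_{b_L}}\,\delta_{a_Lc_L}\delta_{b_Ld_L}\,
 \sqrt{\nu_{a_R}\nu_{c_R}}\,\delta_{a_Rb_R}\delta_{c_Rd_R}.
\]
This says that $K_0=S(\sqrt{\rho_0}\otimes\sqrt{\rho_0})$. Repeated use of
Eq.~(\ref{eq:AY}) gives
\begin{equation}
 \|P-P_0\|\le\sqrt2\eps,\quad \|K-K_0\|\le2\eps,\quad
 \big\||K|-|K_0|\big\|\le2\sqrt2\eps,\quad
 \|\sqrt\rho-\sqrt{\rho_0}\|\le\sqrt2\eps .
 \label{eq:Kerr}
\end{equation}
Since $1-c^2\le2(1-c)$ for the overlap
$c=\Tr\sqrt\rho\sqrt{\rho_0}$, the last bound implies
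$\|\sqrt\rho\otimes\sqrt\rho-\sqrt{\rho_0}\otimes\sqrt{\rho_0}\|\le2\eps$.
Put $N=U-S$. We have $N|K_0|=U(|K_0|-|K|)+K-K_0$, and $N$ has operator norm
at most $2$. Therefore
\begin{equation}
 \|N(\sqrt{\rho_0}\otimes\sqrt{\rho_0})\|\le(2+2\sqrt2)\eps,\qquad
 \|N(\sqrt\rho\otimes\sqrt\rho)\|\le9\eps .
 \label{eq:N}
\end{equation}

\subsection{Contraction of the Schmidt rank}

For $x\in L\otimes R$, let $d_r(x)$ be its distance from the vectors of
Schmidt rank at most $r$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its
squared Schmidt coefficients. For real $\ell\ge1$ define
\begin{equation}
 u_\ell(x)^2=\frac1\ell\sum_{r\ge1}w_r\,d_r(x)^2
 =\sum_i\lambda_i\min\Big\{1,\frac{i-1}\ell\Big\},\qquad
 w_r=\min\{1,\max(\ell-r+1,0)\}.
\end{equation}
The weights $w_r/\ell$ sum to one. We use three properties.
\begin{enumerate}
\item[(P1)] $u_\ell(cx)=|c|u_\ell(x)$ and
 $|u_\ell(x)-u_\ell(x')|\le\|x-x'\|$, by Minkowski's inequality.
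\item[(P2)] $\ell u_\ell^2$ is nondecreasing in $\ell$, and $u_1=d_1$.
\item[(P3)] $u_\ell^2$ is a concave function of the reduced matrix $\omega$
 of $x$ on either factor. Indeed, $d_r^2$ is the minimum of
 $\Tr[(1-\Pi)\omega]$ over projectors of rank at most $r$.
\end{enumerate}

The next lemma rests on a projection onto random samples, as in randomized
range finding~\cite{HMT}.

\begin{lemma}\label{lem:contract}
Let $y$ be a unit vector with reduced matrices $\sigma_L,\sigma_R$ and
$u_\ell(y)^2\le1/2$. If $X$ is a complex Gaussian vector with covariance
$\sigma_L\otimes\sigma_R$, then
$\E u_\ell(X)^2\le\frac{23}{24}u_\ell(y)^2$.
\end{lemma}

\begin{proof}
Put $\sigma=\operatorname{diag}(\lambda_i)$. In the Schmidt bases of $y$,
the rows of $X$ are $\sqrt{\lambda_i}\,g_i$, where $g_i=\sqrt\sigma z_i$
and the $z_i$ are independent standard Gaussian vectors. Project all rows
onto the span of $g_1,\dots,g_r$. This gives
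\begin{equation}
 \E d_r(X)^2\le d_r(y)^2\,\kappa_r ,
 \label{eq:tail}
\end{equation}
where $\kappa_r$ is the mean squared distance of an independent
$g=\sqrt\sigma z$ from that span.

Let $p$ be the least positive integer with $d_p(y)^2\le1/2$. Let $\Pi$
project onto the first $p$ coordinates, and put $h=\Tr\Pi\sigma\ge1/2$. The
vectors $v_i=(z_i^\dagger\Pi z)g_i$, $i\le r$, lie in the span. Wick's rule
gives
\[
 \E\langle g,v_i\rangle=h,\qquad
 \E\langle v_i,v_{i'}\rangle=h\quad(i\ne i'),\qquad
 \E\|v_i\|^2=p+h .
\]
Thus $\E\|g-\theta\sum_iv_i\|^2=1-2\theta rh+\theta^2r(p+rh)$ for real
$\theta$. Choosing $\theta=h/(p+rh)$ yields
\[
 1-\kappa_r\ge\frac{rh^2}{p+rh}\ge\frac r{4p+2r}
 \ge\frac16\min\Big\{1,\frac rp\Big\}.
\]

Now sum Eq.~(\ref{eq:tail}) with weights $w_r$. The terms with $r\ge p$
lose at least a fraction $1/6$. Since
$d_{\lceil\ell\rceil}(y)^2\le u_\ell(y)^2\le1/2$, we have
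$p\le\lceil\ell\rceil$. The terms with $r<p$ therefore have $w_r=1$ and
$1/2<d_r(y)^2\le1$. Their sum is at most $p-1$, and it loses at least
$\sum_{r<p}r/(12p)=(p-1)/24$. Both groups lose at least a fraction $1/24$.
\end{proof}

\subsection{One round}

We represent the three draws by one isometry $W$, acting on $y\otimes y$ in
three stages. First apply $U$, and call the second output $E_1$. Next apply
$U$ to a purification $\sqrt\rho$ of $\rho$ and the current first output,
in this order. Call the second output together with the purifying space
$E_2$. Repeat this stage with the two inputs in the opposite order, which
defines $E_3$. Define $W_0$ in the same way with $S$ and $\sqrt{\rho_0}$.

Contract $E_1,E_2,E_3$ with independent standard Gaussian vectors
$z_1,z_2,z_3$. The vectors $W(y\otimes y)$ and $W_0(y\otimes y)$ become
random vectors $X$ and $X_0$. Conditional on the earlier stages, each stage
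produces a Gaussian vector whose covariance is given by $\Gamma$. Applying
Eq.~(\ref{eq:scrooge}) three times shows that
\begin{equation}
 \E f(x_3)=\E\big[\|X\|^2f(X/\|X\|)\big],\qquad \E XX^\dagger=\Sigma .
 \label{eq:law}
\end{equation}

For the ideal swap, $\Gamma_0(\omega,\omega')=\omega'_L\otimes\omega_R$.
The first ideal stage has covariance $\sigma_L\otimes\sigma_R$. The second
preserves the reduced matrix on $L$ on average, and the third preserves
that on $R$. By Lemma~\ref{lem:contract} and (P3), if
$u_\ell(y)^2\le1/2$, then
\begin{equation}
 \E u_\ell(X_0)^2\le\tfrac{23}{24}u_\ell(y)^2 .
 \label{eq:ideal}
\end{equation}
Moreover $\E X_0X_0^\dagger=\mu\otimes\nu=\rho_0$ for every unit vector
$y$.

The perturbation seen by a vector $v$ is measured by
\begin{equation}
 \xi(v)=\|(W-W_0)(v\otimes v)\|+\|v\|\,\|N(v\otimes\sqrt\rho)\| ,
\end{equation}
which is homogeneous of degree two. We have $\E\|X-X_0\|^2\le\xi(y)^2$.
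Equations (\ref{eq:AY}) and (\ref{eq:Kerr}) also give
\begin{equation}
 \|\sqrt\Sigma-\sqrt\rho\|\le\sqrt2\,[\xi(y)+\eps].
 \label{eq:Sigma}
\end{equation}

On the input $\rho_0\otimes\rho_0$, every ideal stage passes the state
$\rho_0$ to the next one. Replace the three stages one at a time and use
Eq.~(\ref{eq:N}). Including the two changes of purification, this gives
\[
 \|(W-W_0)(\sqrt{\rho_0}\otimes\sqrt{\rho_0})\|
 \le3(2+2\sqrt2)\eps+2\sqrt2\eps .
\]
Changing the input to $\sqrt\rho\otimes\sqrt\rho$ costs at most $4\eps$, so
\begin{equation}
 \|(W-W_0)(\sqrt\rho\otimes\sqrt\rho)\|\le22\eps .
 \label{eq:W}
\end{equation}

The vector $FX$ is a linear function of $z_1\otimes z_2\otimes z_3$, with
covariance $F\Sigma F^\dagger\le\rho$. For a standard Gaussian vector,
$\E(zz^\dagger)^{\otimes2}$ is the identity plus the swap, and so is at
most twice the identity. Hence
\[
 \E\big(FXX^\dagger F^\dagger\big)^{\otimes2}\le8\,\rho\otimes\rho .
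\]
Equations (\ref{eq:law}), (\ref{eq:W}) and (\ref{eq:N}), with the
Cauchy--Schwarz inequality, now give
\begin{equation}
 \E\,\xi(Fx_3)=\E\,\xi(FX)\le(22\sqrt8+9)\eps\le72\eps .
 \label{eq:reset}
\end{equation}
This bound does not depend on $y$, which is why errors do not accumulate.

\begin{lemma}\label{lem:round}
Let $y\in H$ be a unit vector with $u_\ell(y)^2\le1/2$, and put
$\ell'=\max\{1,0.98\ell\}$. Let $y'$ be the result of one round, and let
$I$ be the indicator that the round does not stop. Then
\begin{align}
 \Pr(I=0)&\le3[\xi(y)+\eps],\\
 \E[I\,\xi(y')]&\le288\eps,\\
 \E[I\,u_{\ell'}(y')]&\le0.99\,u_\ell(y)+4[\xi(y)+\eps].
\end{align}
\end{lemma}

\begin{proof}
The matrix $(F-1)\sqrt\Sigma$ is $\sqrt\rho-\sqrt\Sigma$ restricted to the
support of $\Sigma$. By Eq.~(\ref{eq:Sigma}),
$\E\|(F-1)x_3\|\le\sqrt2[\xi(y)+\eps]$. Stopping requires
$\|(F-1)x_3\|>1/2$, so Markov's inequality gives the first claim. If $I=1$,
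then $\xi(y')\le4\xi(Fx_3)$, and Eq.~(\ref{eq:reset}) gives the second.

For the third, Eqs.~(\ref{eq:law}) and (\ref{eq:ideal}), (P1), and
$\E\|X\|^2=1$ imply
\[
 \E u_\ell(x_3)=\E\big[\|X\|u_\ell(X)\big]
 \le\big[\E u_\ell(X)^2\big]^{1/2}
 \le\sqrt{23/24}\;u_\ell(y)+\xi(y).
\]
Also $\|y'-x_3\|\le2\|(F-1)x_3\|$. Add the two estimates using (P1).
Finally, $u_{\ell'}\le u_\ell/\sqrt{0.98}$ by (P2), and
$\sqrt{23/(24\cdot0.98)}<0.99$ and $(1+2\sqrt2)/\sqrt{0.98}<4$.
\end{proof}

\subsection{All rounds}

Let $y_t$ be the vector after $t$ rounds. Put
$\ell_t=\max\{1,0.98^tD/\eps^2\}$, so that $\ell_{t_*}=1$.

We first bound the initial vector. Since $\rho$ has rank at most $D$, the
eigenvalues of $\mu\otimes\nu$ after the $D$ largest sum to at most
$\eps^2$. The same holds for $\mu$, because $D$ eigenvalues of
$\mu\otimes\nu$ involve at most $D$ eigenvalues of $\mu$. Thus
$u_{\ell_0}^2$, evaluated on the spectrum of $\mu$, is at most
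$D/\ell_0+\eps^2=2\eps^2$. Comparing $\sqrt\rho\,z$ with $\sqrt{\rho_0}\,z$
and using (P1) and (P3), we obtain $\E u_{\ell_0}(y_0)\le3\eps$. The
argument for Eq.~(\ref{eq:reset}) gives $\E\xi(y_0)\le72\eps$.

Let $\mathcal A_t$ be the event that none of the first $t$ rounds stops and
that $u_{\ell_s}(y_s)^2\le1/2$ for all $s\le t$. Define
\[
 a_t=\E[u_{\ell_t}(y_t)\mid\mathcal A_t],\qquad
 b_t=\E[\xi(y_t)\mid\mathcal A_t],\qquad
 q_t=1-\Pr(\mathcal A_{t+1}\mid\mathcal A_t).
\]
With $c_t=0.99a_t+4(b_t+\eps)$, Lemma~\ref{lem:round} and Markov's
inequality give
\[
 q_t\le3(b_t+\eps)+\sqrt2\,c_t,\qquad
 a_{t+1}\le\frac{c_t}{1-q_t},\qquad
 b_{t+1}\le\frac{288\eps}{1-q_t}.
\]
We claim that
\begin{equation}
 a_t\le140000\,\eps,\qquad b_t\le300\,\eps,\qquad
 q_t\le2\times10^5\eps\le10^{-3}.
\end{equation}
The first two bounds hold at $t=0$, since $\mathcal A_0$ fails with
probability at most $3\sqrt2\eps$. If they hold at $t$, then
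$c_t\le139804\,\eps$, which gives the bound on $q_t$. They then hold at
$t+1$, because $139804/0.999<140000$ and $288/0.999<300$.

Using $t_*\le50\ln(D/\eps^2)+1$ and $\eps\le5\times10^{-9}$, we find
\[
 \Pr(\mathcal A_{t_*})\ge(1-2\times10^5\eps)^{t_*+1}\ge e^{-2}D^{-1/10}.
\]
Conditional on $\mathcal A_{t_*}$, Markov's inequality shows that the final
vector satisfies $d_1(y)+\xi(y)\le280600\,\eps$ with probability at least
$1/2$. The total probability is at least $D^{-1/10}/15$.

Let $y_L\otimes y_R$ be the nearest unit product vector to $y$. Its
distance from $y$ is at most $\sqrt2\,d_1(y)$, and
$S(y_L\otimes y_R\otimes x)=Jx$. Therefore
\[
 \|(B-J)T\|\le\|N(y\otimes\sqrt\rho)\|+\sqrt2\,d_1(y)
 \le\xi(y)+\sqrt2\,d_1(y)\le4\times10^5\eps .
\]
This proves Theorem~\ref{thm:main}.\hfill$\square$

\section{Computational complexity}
\label{ap:cost}

We count arithmetic operations and scalar random samples. As usual, the SVD
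or diagonalization of an $s\times s$ matrix counts as $O(s^3)$.

Forming $\rho_{jm}$ costs $O(D^4D_k)$. The matrices $P$, $M$, $K$ and $U$
have size at most $D^2\times D^2$, and cost $O(D^6)$. The two linear maps
$\Gamma(\rho,\cdot)$ and $\Gamma(\cdot,\rho)$ are also tabulated in
$O(D^6)$. These objects are computed once for all runs.

To draw from $\omega$, diagonalize it and choose an index $i$ with
probability equal to its eigenvalue. Take a standard Gaussian vector $z$ in
this basis, but replace $|z_i|^2$ by the sum of two independent exponential
variables of mean one. Normalizing $\sqrt\omega z$ gives
Eq.~(\ref{eq:scrooge}) exactly, at cost $O(D^3)$. Computing $U(y\otimes y)$
and applying the tabulated maps cost $O(D^4)$. One run thus costs
$O(D^4\log(D/\eps))$.

The error $\delta_\chi(B)$ is determined by the spectrum of the density
matrix on $j$ and the first branch. We obtain it from $\rho_{jm}$ in
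$O(D^6)$. Corollary~\ref{cor:opt} uses $O(D^{1/10}\log(1/\eta))$ runs,
which gives the stated total.

\section{Branching of direct sums}
\label{ap:sum}

We prove Theorem~\ref{thm:sum}, with the embeddings of
Appendix~\ref{ap:proof}. The bounds (\ref{eq:Kerr}) still hold. Let
$\rho_q$ be the density matrix of $\phi_q$ on $m$. The sectors are
orthogonal on every leg, so
\[
 \rho_0=\sum_qp_q\rho_q,\qquad
 |K_0|=\sum_q\sqrt{p_q}\,\sqrt{\rho_q}\otimes\sqrt{\rho_q}.
\]

Put $b=\lceil2\log_2Q\rceil+3$. For $i=1,\dots,b$, let $Z_i$ be independent
standard Gaussian vectors in the real space of Hermitian matrices, and
define
\[
 Y_i=\Tr_2\big[|K|(1\otimes Z_i)\big],\qquad s_i=\sgn Y_i,
\]
with $\sgn0=1$. Only the block of $Z_i$ on $H$ enters $Y_i$. The matrices
$\sqrt{\rho_q}$ are orthonormal. Hence the ideal version is
$Y_i^0=\sum_qg_{iq}\sqrt{p_q\rho_q}$, with independent standard normal
numbers $g_{iq}$, and $\E\|Y_i-Y_i^0\|^2\le8\eps^2$.

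Consider the following three events.
\begin{enumerate}
\item The $Q$ strings $(\sgn g_{iq})_{i\le b}$ are distinct.
\item $|g_{iq}|\ge1/(8Qb)$ for all $i$ and $q$.
\item $\sum_i\|Y_i-Y_i^0\|\le12b\eps$.
\end{enumerate}
They fail with probabilities at most $1/16$, $1/10$ and $1/4$. So all three
hold with probability at least $1/2$, and we assume that they do. With
$s_i^0=\sgn Y_i^0$, we have
\[
 (s_i-s_i^0)Y_i^0=|Y_i|-|Y_i^0|-s_i(Y_i-Y_i^0).
\]
Equation (\ref{eq:AY}) and the orthogonality of the sectors then give
\[
 \sum_i\|(s_i-s_i^0)\sqrt{\rho_0}\|
 \le8Qb\,(1+\sqrt2)\sum_i\|Y_i-Y_i^0\|=O(Qb^2\eps).
\]

For a string $w\in\{\pm1\}^b$, let
\[
 A_w=\frac{1+w_bs_b}2\cdots\frac{1+w_1s_1}2,\qquad T_w=A_wT .
\]
The operators $A_w$ describe $b$ successive measurements, so
$\sum_wA_w^\dagger A_w=1$. Each ideal measurement leaves $\rho_0$
unchanged. Replacing the measurements one at a time therefore gives
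\begin{equation}
 \Big(\sum_w\|T_w-\phi^w\|^2\Big)^{1/2}=O(Qb^2\eps).
 \label{eq:sectors}
\end{equation}
Here $\phi^w=\sqrt{p_q}\phi_q$ if $w$ is the string of sector $q$, and
$\phi^w=0$ if no sector has that string.

Apply Corollary~\ref{cor:opt} to each nonzero $T_w/\|T_w\|$, with $O(b)$
repetitions so that all calls succeed with probability at least $0.99$. For
every rank $r$, retain the best candidate $B_w$. If $w$ belongs to sector
$q$, the normalized tensor is within $2\|T_w-\phi^w\|/\|T_w\|$ of $\phi_q$.
At $r=\operatorname{rank}\gamma_q$, the truncation error of $B_wT_w$ is
then $O(\|T_w-\phi^w\|+\eta\|T_w\|)$. For any other $w$, rank zero has
error $\|T_w-\phi^w\|$. When $T_w=0$, take any isometry for $B_w$.

Dynamic programming finds ranks $r_w$ with $\sum_wr_w\le\chi$ which
minimize the sum of the squared errors. With the corresponding candidates,
set
\[
 B=\sum_w|w\rangle\otimes|w\rangle\otimes B_wA_w ,
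\]
and attach one copy of $w$ to each branch. This is an isometry, and $BT$ is
block diagonal across the cut. Its squared truncation error is at most the
minimized sum. By Eq.~(\ref{eq:sectors}) and $\sum_w\|T_w\|^2=1$, we obtain
$\delta_\chi(B)=O(Qb^2\eps+\eta)$. There are $2^b=O(Q^2)$ strings, so the
cost is polynomial. A constant number of repetitions, keeping the smallest
$\delta_\chi$, raises the success probability to $0.99$.\hfill$\square$

\end{document}
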